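\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\inte}{int}
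\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The Newhouse phenomenon is not Haar null in the $C^1$ topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A diffeomorphism can have infinitely many sinks, and Palis conjectured that this happens with probability zero. We study the form of the conjecture in which probability zero means Haar null (or shy), and we disprove it for $C^1$ diffeomorphisms of every closed manifold of dimension at least two. The diffeomorphisms with infinitely many sinks form a non-Haar null subset of every neighbourhood of a sectionally dissipative homoclinic tangency, and those with universal dynamics form a non-Haar null subset of every neighbourhood of the identity. In particular, Axiom A is not prevalent among $C^1$ surface diffeomorphisms.
\end{abstract}

\maketitle

\section{Introduction}

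A basic question about a typical diffeomorphism is whether it has finitely many attractors. In the sense of Baire category the answer is negative. Newhouse \cite{N74,N79} showed that arbitrarily close to a smooth surface diffeomorphism with a dissipative homoclinic tangency there are $C^2$ open sets in which the generic element has infinitely many sinks. Palis and Viana \cite{PV} extended this to sectionally dissipative tangencies in any dimension. In the $C^1$ topology, Bonatti and D\'iaz found such open sets in dimension at least three \cite{BD99}, and even open sets in which the generic element has universal dynamics \cite{BD02}. On surfaces, however, Newhouse's mechanism is absent in the $C^1$ topology by a theorem of Moreira \cite{Mo}. Shinohara \cite{Sh} has recently announced a proof, not yet fully verified, that Axiom A is $C^1$ dense there.

A residual set can have measure zero, and Palis \cite{Pa} conjectured that the coexistence of infinitely many sinks has probability zero (see also \cite{TY,GK}). Diffeomorphism groups carry no Haar measure, so this phrase has to be interpreted. We use the standard translation invariant interpretation, which goes back to Christensen.

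\begin{definition}[\cite{Ch}]
A subset of a Polish group $G$ is \emph{Haar null} if it is contained in a Borel set $B$ for which there is a Borel probability measure $\mu$ on $G$ that vanishes on all the translates $gBh$, $g,h\in G$.
\end{definition}

Hunt, Sauer and Yorke \cite{HSY} introduced this notion to dynamics. They call Haar null sets \emph{shy} and their complements \emph{prevalent}; see \cite{HK} for a survey. A property with a Haar null set of exceptions is said to hold for \emph{almost every} element. For example, they proved that almost every $C^1$ map of $\R^d$ has only hyperbolic periodic orbits. The conjecture then takes the following form: almost every diffeomorphism has finitely many sinks.

The known evidence in its favour concerns sinks of restricted type. Tedeschini-Lalli and Yorke \cite{TY} showed, in a model unfolding of a tangency, that the parameters with infinitely many simple sinks form a null set. Gorodetski and Kaloshin \cite{GK} proved that with probability one a smooth surface diffeomorphism has only finitely many localised sinks of bounded cyclicity.

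The known counterexamples concern Kolmogorov's notion of typicality. Berger \cite{Be16,Be17} constructed open sets of finite-parameter families of $C^r$ diffeomorphisms, $1\le r<\infty$, in dimension at least three, in which a Baire generic family has infinitely many sinks at every parameter. This was developed further in \cite{BCP,BB}, and Mints and Turaev \cite{MT} obtained dense sets of families of surface diffeomorphisms with infinitely many sinks on open sets of parameters. In all these results the perturbation that creates the sinks is allowed to depend on the parameter. They do not decide whether the phenomenon is Haar null, because for that question the measure is given in advance, its support may be infinite dimensional, and a single translation has to serve a set of positive measure. Berger and Biebler \cite{BB} point out that the status of the Newhouse phenomenon for other notions of typicality is open.

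In this paper we settle the Haar null form of the conjecture for the $C^1$ topology. It fails on every closed manifold of dimension at least two, it fails near every sectionally dissipative tangency, and it fails whether maps are translated by composition or by addition. Our perturbations are small only in $C^1$, and we make no claim about higher smoothness. The result also leaves open whether tangencies are the only obstruction on surfaces.

\begin{question}
Let $\cU$ be an open set of $C^1$ diffeomorphisms of a closed surface, none of which has a homoclinic tangency. Does almost every element of $\cU$ have finitely many sinks?
\end{question}

Section \ref{s:prel} fixes the terminology and contains a rescaling lemma. In Section \ref{s:sinks} we state the main theorem and prove the part about tangencies. Section \ref{s:univ} contains the proof of the part about universal dynamics.

\section{Preliminaries and notation}\label{s:prel}

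We work in two kinds of Polish groups. The first is $\Diff^1(M)$, where $M$ is a closed smooth manifold of dimension $d$. The second is the additive group of the Banach space $C^1(\Omega,\R^d)$, where $\Omega\subset\R^d$ is a closed ball. To treat them together, put $\Omega=M$ in the first case and $M=\R^d$ in the second. We only consider orbits that stay in $\inte\Omega$. The symbol $\|\cdot\|$ denotes the operator norm of a matrix and the supremum norm of a function.

Period always means least period. If $p$ has period $n$ under $f$, then $Df^n(p)$ is its \emph{return derivative}. The point $p$ is a \emph{sink} if all eigenvalues of the return derivative have modulus less than $1$, and it is \emph{non-degenerate} if $1$ is not an eigenvalue. We often use that non-degenerate periodic points persist: if $f_i\to f$ in $C^1$ near the orbit of $p$, then for large $i$ the map $f_i$ has a point $p_i$ of period $n$, with $p_i\to p$ and $Df_i^n(p_i)\to Df^n(p)$.

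Let $d\ge2$. A periodic orbit is a \emph{sectionally dissipative saddle} if its return derivative has a simple eigenvalue $\lambda$ with $|\lambda|>1$, and $|\lambda\lambda'|<1$ for every other eigenvalue $\lambda'$. On a surface this is an area contracting saddle. Its unstable manifold $W^u$ has dimension one and its stable manifold $W^s$ has codimension one. We say that $f$ has a \emph{sectionally dissipative tangency} if, for such a saddle, there is $q\in W^u\cap W^s$ with $T_qW^u\subset T_qW^s$.

To show that a set is not Haar null we use a notion of Darji, Elekes, Kalina, Kiss and Vidny\'anszky.

\begin{definition}[\cite{DEKKV}]
A subset $A$ of a Polish group $G$ is \emph{compact biter} if every non-empty compact set has a non-empty relatively open subset $P$ such that $gPh\subset A$ for some $g,h\in G$.
\end{definition}

\begin{fact}\label{f:biter}
Suppose that $\cV\subset G$ is non-empty and open, and every compact subset of $\cV$ has a right translate contained in $A$. Then $A$ is compact biter. No compact biter set is Haar null.
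\end{fact}

\begin{proof}
Every non-empty compact set has a non-empty relatively open subset whose closure has a left translate inside $\cV$. This gives the first statement. The second is well known (see \cite{DEKKV}). Given $\mu$, restrict it to a compact set of positive measure, and apply the definition to the support of the restriction. Its non-empty relatively open subsets have positive measure.
\end{proof}

\subsection{Perturbations at a small scale}

Fix a chart $V\subset\inte\Omega$ and identify it with an open subset of $\R^d$. Let $U$ be an open set with compact closure in $V$.

An \emph{unfolding} is a $C^1$ map $\Psi:\Omega\times B\to M$, $(x,s)\mapsto\Psi(x,s)$, where $B$ is a closed ball around $0$ in $\R^m$. For a $C^1$ function $\varphi:\Omega\to\inte B$ we write
\[
\Psi^\varphi(x)=\Psi(x,\varphi(x)).
\]
A \emph{compact family} of unfoldings is a continuous map $k\mapsto\Psi_k$ from a compact metric space $\cK$ to $C^1(\Omega\times B,M)$.

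\begin{definition}
A point $p$ of period $n$ under $f$ is \emph{$U$-simple} if it is non-degenerate, $p\in U$, and $f^t(p)\notin\overline U$ for $0<t<n$. If $f=\Psi^0$ for an unfolding $\Psi$, then the \emph{data} of $p$ are the matrices
\[
L=Df^n(p),\qquad S=Df^{n-1}(f(p))\,\partial_s\Psi(p,0).
\]
\end{definition}

A $U$-simple point persists under small perturbations of $\Psi$, and its data vary continuously.

Call a function or a set in $\R^d$ \emph{periodic} if it is invariant under $7\Z^d$. (The number $7$ is convenient in Lemma \ref{l:model}.) Let $\psi:\R^d\to\R^m$ be smooth and periodic. Choose smooth functions $\chi_i:U\to[0,1]$ of compact support such that, on any given compact subset of $U$, we have $\chi_i=1$ for all large $i$. Then choose $\delta_i>0$ with $\delta_i\to0$ and $\delta_i\|D\chi_i\|\to0$. The functions
\[
\psi^{(i)}(x)=\delta_i\,\chi_i(x)\,\psi(x/\delta_i),
\]
extended by zero, will be called the \emph{small copies of $\psi$ in $U$}. They satisfy
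\begin{equation}\label{e:small}
\|\psi^{(i)}\|\to0,\qquad \limsup_i\|D\psi^{(i)}\|\le\|D\psi\|.
\end{equation}

The next lemma says that at a small scale a perturbed return map depends only on the data $(L,S)$ and on a phase $\theta$.

\begin{lemma}\label{l:rescale}
Suppose that $i$ runs through an infinite set of integers, $\Psi_i\to\Psi$ in $C^1$, and $p$ is a $U$-simple point of $\Psi^0$ with period $n$ and data $(L,S)$. Let $F_i(x)=\Psi_i(x,\psi^{(i)}(x))$. After passing to a subsequence, there are $\theta\in[0,7]^d$ and maps $Z_i(z)=o_i+\delta_iz$ with $o_i\in7\delta_i\Z^d$ such that the following hold uniformly for $z$ in any bounded set, where $x=Z_i(z)$.
\begin{enumerate}[label=(\alph*)]
\item\label{r:a} For large $i$ we have $x\in U$ and $F_i^t(x)\notin\overline U$ for $0<t<n$.
\item\label{r:b} The maps $Z_i^{-1}F_i^nZ_i$ converge in $C^1$ to $\Gamma(z)=\theta+L(z-\theta)+S\psi(z)$.
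\item\label{r:c} $DF_i^{n-1}(F_i(x))\,\partial_s\Psi_i(x,\psi^{(i)}(x))\to S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f_i=\Psi_i^0$, and let $p_i\to p$ be the continuations of $p$. Write $p_i=o_i+\delta_i\theta_i$ with $o_i\in7\delta_i\Z^d$ and $\theta_i\in[0,7]^d$, and pass to a subsequence with $\theta_i\to\theta$. For bounded $z$ we have $x\to p$, and $\psi^{(i)}(x)=\delta_i\psi(z)$ for large $i$. Since $F_i=f_i$ outside $U$, we obtain \ref{r:a}, and also
\[
F_i^n(x)=Q_i(x,\delta_i\psi(z)),\qquad\text{where } Q_i(x,s)=f_i^{n-1}(\Psi_i(x,s)).
\]
Near $(p,0)$ the maps $Q_i$ converge in $C^1$ to a map whose derivative at $(p,0)$ is $(L,S)$. Hence $DQ_i\to(L,S)$ uniformly on any sequence of balls that shrink to $(p,0)$. This gives \ref{r:c}. As $Q_i(p_i,0)=p_i$, we have
\[
Z_i^{-1}F_i^nZ_i(z)=\theta_i+\frac{Q_i\bigl(p_i+\delta_i(z-\theta_i),\delta_i\psi(z)\bigr)-Q_i(p_i,0)}{\delta_i},
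\]
and the derivative of this map is $\partial_xQ_i+\partial_sQ_i\,D\psi(z)$. Thus \ref{r:b} follows from the mean value theorem.
\end{proof}

Note that if $W\subset\R^d$ is periodic, then $Z_i(z)\in\delta_iW$ if and only if $z\in W$.

\section{Non-Haar null sets of diffeomorphisms with infinitely many sinks}\label{s:sinks}

Before stating the main theorem we recall the notion of universal dynamics, due to Bonatti and D\'iaz \cite{BD02} and Turaev \cite{Tu}. Let $\D$ be the closed unit ball of $\R^d$. Let $\cE$ be the space of orientation preserving $C^1$ embeddings $\D\to\inte\D$, with the $C^1$ topology.

\begin{definition}
A \emph{periodic disc} of $f$ with period $n$ is a $C^1$ embedding $\iota:\D\to M$ such that the sets $f^t(\iota(\D))$, $0\le t<n$, are pairwise disjoint and $f^n(\iota(\D))\subset\iota(\inte\D)$. The union of these sets is its \emph{orbit}, and $\iota^{-1}f^n\iota$ is its \emph{renormalisation}. A diffeomorphism is \emph{universal} if it has a sequence of periodic discs with pairwise disjoint orbits whose renormalisations form a dense subset of $\cE$.
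\end{definition}

\begin{theorem}\label{t:main}
Let $M$ be a closed manifold of dimension $d\ge2$, let $f\in\Diff^1(M)$, and let $\cU$ be a neighbourhood of $f$.
\begin{enumerate}
\item\label{m:1} If $f$ has a sectionally dissipative tangency, then the set of elements of $\cU$ with infinitely many sinks is not Haar null.
\item\label{m:2} If $f$ has a periodic point whose return derivative is the identity, then the set of universal elements of $\cU$ is not Haar null.
\end{enumerate}
Statement \eqref{m:1} also holds in the Banach space $C^1(\Omega,\R^d)$, for embeddings $f:\Omega\to\inte\Omega$. Moreover, all these sets are compact biter.
\end{theorem}

Part \eqref{m:2} applies to $f=\id$. A universal diffeomorphism has infinitely many renormalisations in each non-empty open subset of $\cE$. So it has infinitely many sinks, sources and non-trivial hyperbolic attractors, and it does not satisfy Axiom A. On the other hand, the Morse--Smale diffeomorphisms form a non-empty open set, and such sets are not Haar null. This proves the following.

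\begin{corollary}
On every closed manifold of dimension at least two, neither the set of $C^1$ diffeomorphisms with infinitely many sinks nor its complement is Haar null. On no closed surface is Axiom A prevalent in $\Diff^1(M)$.
\end{corollary}

If the result announced in \cite{Sh} is confirmed, then on surfaces the sets in Theorem \ref{t:main} are nowhere dense, so that category and measure give different answers. We do not use \cite{Sh} in any proof.

By Fact \ref{f:biter} and the continuity of multiplication, Theorem \ref{t:main} follows from the next two statements.

\begin{theorem}\label{t:sinks}
Let $f$ be an element of $\Diff^1(M)$, or an embedding $\Omega\to\inte\Omega$ in $C^1(\Omega,\R^d)$, with a sectionally dissipative tangency. Let $\cW$ be a neighbourhood of the neutral element of the group. Then $f$ has a neighbourhood $\cV$ with the following property. For every compact $\cK\subset\cV$ there is $g\in\cW$ such that every element of $\cK g$ (respectively, of $\cK+g$) has infinitely many sinks.
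\end{theorem}

\begin{theorem}\label{t:univ}
Let $d\ge2$, let $f\in\Diff^1(M)$ have a periodic point whose return derivative is the identity, and let $\cW$ be a neighbourhood of $\id$. Then $f$ has a neighbourhood $\cV$ with the following property. For every compact $\cK\subset\cV$ there is $g\in\cW$ such that every element of $\cK g$ is universal.
\end{theorem}

In both proofs $g$ is built by a recursion whose conditions are maintained for all $k\in\cK$ at once. This is the technique used in \cite{DEKKV} to translate a compact set into a conjugacy class. Here the main condition is that each map has a periodic point with almost prescribed data. We know neither the position of this point nor its exact data. The first difficulty is handled by making the perturbation periodic. The second is handled by including in each period one piece for each of finitely many approximate values of the data, in the spirit of the covering property of blenders \cite{BD96,Be16}.

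We start with the condition on the data for Theorem \ref{t:sinks}. Until the proof of that theorem, $d=1$ is also allowed. Write points of $\R^d$ as $z=(t,y)\in\R\times\R^{d-1}$, and put $\xi(z)=t$.

\begin{definition}
A pair $(L,u)$, consisting of a $d\times d$ matrix and a vector, is \emph{$\eps$-good} if there is an invertible matrix $C$ with $\xi C=\xi$ such that
\begin{equation}\label{e:good}
C^{-1}LC=\begin{pmatrix}a&\beta\\ \gamma&\Delta\end{pmatrix},\qquad C^{-1}u=(\sigma,0),
\end{equation}
where $|a+1|$, $|\sigma-1|$, $\|\beta\|$, $\|\gamma\|$ and $\|\Delta\|$ are all less than $\eps$.
\end{definition}

For $\eps<1/10$ this implies that $1$ is not an eigenvalue of $L$. We check goodness with the following computation. Suppose that $L$ has blocks $L_{11},L_{12},L_{21},L_{22}$, and that $u=\sigma(1,\kappa)$ with $\sigma\ne0$. For $r>0$ the matrix $C=\left(\begin{smallmatrix}1&0\\ \kappa&rI\end{smallmatrix}\right)$ satisfies $\xi C=\xi$, $C^{-1}u=(\sigma,0)$ and
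\begin{equation}\label{e:conj}
C^{-1}LC=\begin{pmatrix}L_{11}+L_{12}\kappa&rL_{12}\\[2pt] r^{-1}\bigl(L_{21}+L_{22}\kappa-\kappa(L_{11}+L_{12}\kappa)\bigr)&L_{22}-\kappa L_{12}\end{pmatrix}.
\end{equation}
Applying this with $r=1$ and small $\kappa$ to pairs close to the normal form \eqref{e:good}, we see that the $\eps$-good pairs form an open set.

The following lemma is the core of the proof. It produces a sink, and it reproduces a good periodic point that is twice as sensitive to perturbations.

\begin{lemma}\label{l:model}
There are $\eps\in(0,1/10)$, a smooth periodic function $\psi:\R\to\R$ and a periodic open set $J\subset\R$ such that, for every $\eps$-good pair $(L,u)$ and every $\theta\in[0,7]^d$, the map
\[
\Gamma(z)=\theta+L(z-\theta)+\psi(\xi(z))\,u
\]
has
\begin{enumerate}
\item a sink whose orbit is disjoint from $\xi^{-1}(\overline J)$;
\item a point $z$ of period $4$ such that $\xi(z)\in J$, $\xi(\Gamma^j(z))\notin\overline J$ for $j=1,2,3$, and the pair $\bigl(D\Gamma^4(z),\tfrac12D\Gamma^3(\Gamma(z))u\bigr)$ is $\eps$-good.
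\end{enumerate}
\end{lemma}

\begin{proof}
We define $\psi=\psi_\eps$ for all small $\eps\ge0$, and then show that any sufficiently small positive $\eps$ works. Put
\[
a^*(a,\sigma,\alpha,\alpha')=a^2(a+\sigma\alpha)(a+\sigma\alpha'),\qquad
\sigma^*(a,\sigma,\alpha,\alpha')=\tfrac12\sigma a^2(a+\sigma\alpha').
\]
For $\nu=(\nu_1,\nu_2)\in\{-10,\dots,10\}^2$ let $a_\nu=-1+\nu_1\eps/10$ and $\sigma_\nu=1+\nu_2\eps/10$. Define $\alpha_\nu$ and $\alpha_\nu'$ by
\[
a_\nu+\sigma_\nu\alpha_\nu=-\frac{\sigma_\nu}{2},\qquad a_\nu+\sigma_\nu\alpha_\nu'=\frac{2}{\sigma_\nu a_\nu^2}.
\]
Then $a^*=-1$ and $\sigma^*=1$ at $(a_\nu,\sigma_\nu,\alpha_\nu,\alpha_\nu')$, and this point tends to $(-1,1,\frac12,3)$ as $\eps\to0$. At the limit point $(\partial_aa^*,\partial_\sigma a^*)=(\frac72,-\frac12)$ and $(\partial_a\sigma^*,\partial_\sigma\sigma^*)=(-\frac32,\frac52)$. Therefore, if $\eps$ is small and $|a+1|,|\sigma-1|<\eps$, then there is $\nu$ with
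\begin{equation}\label{e:net}
|a^*(a,\sigma,\alpha_\nu,\alpha_\nu')+1|\le\eps/2,\qquad|\sigma^*(a,\sigma,\alpha_\nu,\alpha_\nu')-1|\le\eps/2.
\end{equation}

Fix distinct points $t_0,t_\nu,t_\nu'$ in $(-\frac1{20},\frac1{20})$ and pairwise disjoint closed intervals $I_0,I_\nu,I_\nu'\subset(-\frac1{10},\frac1{10})$ centred at them, all independent of $\eps$. Using fixed cut-off functions, choose a smooth function $\omega_\eps$ supported in $(-\frac1{10},\frac1{10})$, depending $C^1$-continuously on $\eps$, with
\[
\omega_\eps(t)=\begin{cases}t-t_0&\text{on }I_0,\\ t_\nu-t_\nu'+\alpha_\nu(t-t_\nu)&\text{on }I_\nu,\\ t_\nu'-t_\nu+\alpha_\nu'(t-t_\nu')&\text{on }I_\nu'.\end{cases}
\]
Finally, let
\[
Y=\{0,1,3\}+7\Z,\qquad\psi_\eps(t)=\sum_{b\in Y}\omega_\eps(t-b),\qquad J=Y+\bigcup_\nu\inte I_\nu.
\]
The set $Y$ has no reflection symmetry. More precisely,
\begin{equation}\label{e:asym}
\text{for every $c\in\R$ there is $b\in\{0,1,3\}$ with }\dist(c-b,Y)\ge\tfrac12.
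\end{equation}
Indeed, otherwise the integer $c'$ nearest to $c$ would satisfy $c',c'-1,c'-3\in Y$, and no integer does.

Suppose now that the conclusion fails for a sequence of values $\eps\to0$, with certain $L,u,\theta$ depending on $\eps$. Let $\tau=\xi(\theta)$, let $e_1$ be the first basis vector, and let $C$ be as in \eqref{e:good}. The change of variables $z\mapsto\theta+C(z-\tau e_1)$ preserves $\xi$, and it does not affect the conclusion. So we may assume that $C=I$ and $\theta=\tau e_1$. Passing to a subsequence, we may also assume that $2\tau\to c$. Then $\Gamma$ converges, in $C^1$ on bounded sets, to
\[
\Gamma_0(t,y)=(T(t),0),\qquad T(t)=c-t+\psi_0(t).
\]
Take $b$ from \eqref{e:asym}. Then $\psi_\eps$ vanishes on $(c-b-\frac1{10},c-b+\frac1{10})$ for every $\eps$, and this interval is disjoint from $\overline J$. Hence $T$ has the cycles
\begin{gather*}
b+t_0\mapsto c-b-t_0\mapsto b+t_0,\\
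b+t_\nu\mapsto c-b-t_\nu'\mapsto b+t_\nu'\mapsto c-b-t_\nu\mapsto b+t_\nu.
\end{gather*}
The multiplier of the first is $0$. The multiplier of each of the others is $(-\frac12)(-1)\cdot2\cdot(-1)=-1$. The corresponding finitely many periodic orbits of $\Gamma_0$ are thus non-degenerate, and for small $\eps$ in our sequence they all persist as periodic orbits of $\Gamma$. The first one gives the required sink.

Choose $\nu$ as in \eqref{e:net}, and let $z$ be the continuation of $(b+t_\nu,0)$. Its orbit meets $\xi^{-1}(\overline J)$ only in $z$, and $\xi(z)\in J$. The derivatives of $\Gamma$ along the orbit are
\[
M_j=\begin{pmatrix}\lambda_j&\beta\\ \gamma&\Delta\end{pmatrix},\qquad(\lambda_1,\lambda_2,\lambda_3,\lambda_4)=(a+\sigma\alpha_\nu,\ a,\ a+\sigma\alpha_\nu',\ a).
\]
The blocks $\beta,\gamma,\Delta$ are $O(\eps)$. Multiplying out, with $a^*$ and $\sigma^*$ as in \eqref{e:net}, we get
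\begin{align*}
M_4M_3M_2M_1&=\begin{pmatrix}a^*+O(\eps^2)&O(\eps)\\ a^*\gamma/a+O(\eps^2)&O(\eps^2)\end{pmatrix},\\
\tfrac12M_4M_3M_2u&=\bigl(\sigma^*+O(\eps^2),\ \sigma^*\gamma/a+O(\eps^2)\bigr).
\end{align*}
Apply \eqref{e:conj} to this pair, with $r=\sqrt\eps$. Here $\kappa=\gamma/a+O(\eps^2)$, so the first order terms in the lower left block cancel. The resulting matrix has upper left entry $a^*+O(\eps^2)$, and its other three blocks are $O(\eps^{3/2})$. The resulting vector is $(\sigma^*+O(\eps^2),0)$. By \eqref{e:net} the pair is $\eps$-good when $\eps$ is small, a contradiction.
\end{proof}

From now on in this section $\eps$, $\psi$ and $J$ are those of Lemma \ref{l:model}, and \emph{good} means $\eps$-good. Put $c_0=2(\|\psi'\|+1)$.

\begin{proposition}\label{p:sinks}
Let $(\Psi_k)_{k\in\cK}$ be a compact family of unfoldings with $m=1$. Suppose that each $\Psi_k^0$ has a $U$-simple point with good data. Then for every $\eta>0$ there is a $C^1$ function $\varphi$, vanishing outside $U$, with $\|\varphi\|\le\eta$ and $\|D\varphi\|\le c_0$, such that $\Psi_k^\varphi$ has infinitely many sinks for every $k\in\cK$.
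\end{proposition}

We may assume that $\eta$ is less than the radius of $B$. Starting from $\varphi_0=0$ and $U_0=U$, we will define functions $\varphi_j$ and open sets $U_j$. For small $s$ put
\[
\Psi_{k,j}(x,s)=\Psi_k\bigl(x,\varphi_j(x)+2^{-j}s\bigr).
\]
For each $j$ this is a compact family of unfoldings. We require the following for all $j\ge0$ and $k\in\cK$:
\begin{enumerate}[label=(\roman*)]
\item\label{i:1} $U_{j+1}\subset U_j$, and $\varphi_{j+1}-\varphi_j$ has compact support in $U_j$;
\item\label{i:2} $\|\varphi_{j+1}-\varphi_j\|\le2^{-j-1}\eta$ and $\|D\varphi_{j+1}-D\varphi_j\|\le2^{-j-1}c_0$;
\item\label{i:3} $\Psi_k^{\varphi_j}$ has a $U_j$-simple point whose data with respect to $\Psi_{k,j}$ are good;
\item\label{i:4} $\Psi_k^{\varphi_{j+1}}$ has a sink in $U_j$ whose orbit is disjoint from $\overline{U_{j+1}}$.
\end{enumerate}

\begin{claim}
There are $\varphi_j$ and $U_j$ satisfying \ref{i:1}--\ref{i:4}.
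\end{claim}

\begin{proof}
Condition \ref{i:3} holds for $j=0$ by assumption. Suppose that $\varphi_j$ and $U_j$ are given. Let $\psi^{(i)}$ be the small copies of $\psi\circ\xi$ in $U_j$, and let $W=\xi^{-1}(J)$. We show that
\[
\varphi_{j+1}=\varphi_j+2^{-j}\psi^{(i)},\qquad U_{j+1}=U_j\cap\delta_iW
\]
work for all large $i$. Condition \ref{i:1} is clear, and \ref{i:2} follows from \eqref{e:small}.

Suppose that for infinitely many $i$ there is $k_i\in\cK$ for which either \ref{i:4} fails, or \ref{i:3} fails for $j+1$. By compactness we may assume that $k_i\to k$. Let $p$ be the point given by \ref{i:3} for $k$ and $j$, with period $n$ and data $(L,u)$. Apply Lemma \ref{l:rescale} to $\Psi_{k_i,j}\to\Psi_{k,j}$ and $p$. Then $F_i=\Psi_{k_i}^{\varphi_{j+1}}$, and the limit $\Gamma$ is a map of the kind considered in Lemma \ref{l:model}. The two periodic orbits provided by that lemma are non-degenerate, so for large $i$ they persist for $Z_i^{-1}F_i^nZ_i$. Their images under $Z_i$ consist of periodic points of $F_i$ in $U_j$. By Lemma \ref{l:rescale}\ref{r:a}, all other points of these $F_i$-orbits lie outside $\overline{U_j}$.

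Since $\overline{U_{j+1}}\subset\overline{U_j}\cap\delta_i\overline W$, the first orbit is a sink as required in \ref{i:4}. The second contains a $U_{j+1}$-simple point $x_i$ of period $4n$. We have $\Psi_{k_i,j+1}(x,s)=\Psi_{k_i,j}(x,\psi^{(i)}(x)+s/2)$, so the data of $x_i$ are
\[
DF_i^{4n}(x_i)\quad\text{and}\quad\tfrac12\,DF_i^{3n}(F_i^n(x_i))\,DF_i^{n-1}(F_i(x_i))\,\partial_s\Psi_{k_i,j}(x_i,\psi^{(i)}(x_i)).
\]
By parts \ref{r:b} and \ref{r:c} of Lemma \ref{l:rescale}, they converge to the good pair $\bigl(D\Gamma^4(z),\frac12D\Gamma^3(\Gamma(z))u\bigr)$. Goodness is an open condition, so \ref{i:3} also holds for large $i$. This contradicts the choice of $k_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:sinks}]
By \ref{i:1} and \ref{i:2}, the functions $\varphi_j$ converge in $C^1$ to a function $\varphi$ that vanishes outside $U$ and satisfies the stated bounds. On the complement of $\overline{U_{j+1}}$ we have $\varphi=\varphi_{j+1}$. Hence the sink in \ref{i:4} is also a sink of $\Psi_k^\varphi$. It lies in $U_j$, while the sinks from earlier steps lie outside $U_j$. So these sinks are all different.
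\end{proof}

In dimension one the proposition can be applied directly.

\begin{corollary}
The maps $[-1,1]\to(-1,1)$ with infinitely many sinks form a subset of $C^1([-1,1],\R)$ that is not Haar null.
\end{corollary}

\begin{proof}
Take a $C^1$ map $f:[-1,1]\to[-\frac12,\frac12]$ with $f(x)=-x$ near $0$. Let $U=(-\frac12,\frac12)$ and $\Psi_k(x,s)=k(x)+s$. For $k=f$ the fixed point $0$ has data $(-1,1)$. So Proposition \ref{p:sinks} applies to every compact set $\cK$ in a small neighbourhood of $f$. Use it with $\eta=1/4$, and apply Fact \ref{f:biter}.
\end{proof}

It remains to obtain good data from a tangency, for an unfolding in the direction of a very short vector.

\begin{proof}[Proof of Theorem \ref{t:sinks}]
We may assume that $\cW$ is open. All auxiliary diffeomorphisms below have compact support in $\inte\Omega$. Let $O$ be a point of the saddle, $\ell$ its period, and $q$ the point of tangency. Choose a chart centred at $O$ in which $Df^\ell(O)=\Lambda=\diag(\lambda,A)$ with $\|A\|<1$. By sectional dissipativity,
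\begin{equation}\label{e:diss}
|\lambda|^n\|A^n\|\to0.
\end{equation}

\emph{Step 1: linearisation.} We first make a standard perturbation. The local diffeomorphism $f^{-\ell}\Lambda$ is tangent to the identity at $O$. Cutting it off in a small ball gives a diffeomorphism $h'$, as $C^1$-close to the identity as we wish, such that $(fh')^\ell=\Lambda$ near $O$.

Fix, independently of $h'$, a closed ball around $q$ that contains no other point of the closure of the orbit of $q$. Compact parts of stable and unstable manifolds depend $C^1$-continuously on the map (see \cite{PT}). So the unstable and stable manifolds of the saddle for $fh'$ contain points $q^u$ and $q^s$ close to $q$, with tangent spaces close to those at $q$. Moreover, the strict backward orbit of $q^u$ and the strict forward orbit of $q^s$ avoid the ball. Let $h''$ be a diffeomorphism close to the identity, supported in the ball, that sends $q^u$ to $q^s$ and $T_{q^u}W^u$ into $T_{q^s}W^s$. Put $h_*=h'h''$ and $f_*=fh_*$. Then $f_*$ has a tangency at $q^u$, and $f_*^\ell=\Lambda$ on a neighbourhood $V=\{|t|<\rho,\ |y|<\rho\}$ of $O$. We choose these perturbations so small that $h_*\in\cW$ (respectively, $f_*-f\in\cW$).

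\emph{Step 2: a periodic point with good data.} The orbit of the tangency of $f_*$ contains points $q^-=(t^-,0)$ and $q^+=(0,y^+)=f_*^l(q^-)$ of $V$, for some $l\ge1$. Since the orbit is tangent,
\[
Df_*^l(q^-)=\begin{pmatrix}0&\beta\\ \gamma&\Delta\end{pmatrix}.
\]
This matrix is invertible, so there is $v\in\R^{d-1}$ with $\beta v=1$. Let $U$ be an open ball around $q^-$ such that $\overline U\subset V$ contains no other point of the closure of this orbit. For large $n$ put
\[
p_n=(t^-,A^ny^+),\qquad x_n=f_*^{-l}(\lambda^{-n}t^-,y^+).
\]
Then $p_n\to q^-$, $x_n\to q^-$ and $f_*^{l+\ell n}(x_n)=p_n$. The points $f_*^j(x_n)$ with $0<j<l+\ell n$ lie within distance $o(1)$ of points of the orbit of $q^-$ other than $q^-$ itself. Hence they are outside $\overline U$.

By cutting off affine maps we find diffeomorphisms $h_n\to\id$, supported in $U$, with
\[
h_n(p_n)=x_n,\qquad Dh_n(p_n)=Df_*^l(x_n)^{-1}\begin{pmatrix}-\lambda^{-n}&\beta\\ \gamma&\Delta\end{pmatrix}.
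\]
This is possible because the prescribed derivative tends to $I$. Then $p_n$ is periodic for $f_*h_n$, and its orbit meets $\overline U$ only in $p_n$. Let $L_n$ be its return derivative, and let $w_n=(0,\lambda^{-n}v)$. We have
\[
L_n=\begin{pmatrix}-1&\lambda^n\beta\\ A^n\gamma&A^n\Delta\end{pmatrix},\qquad L_nw_n=(1,\lambda^{-n}A^n\Delta v).
\]
Apply \eqref{e:conj} with $\kappa=\lambda^{-n}A^n\Delta v$ and $r=\eps|\lambda|^{-n}/(2\|\beta\|)$. The upper right block of the result has norm $\eps/2$. The diagonal blocks are $-1+O(\|A^n\|)$ and $O(\|A^n\|)$, and the lower left block is $O(|\lambda|^n\|A^n\|)$. By \eqref{e:diss}, the pair $(L_n,L_nw_n)$ is good for large $n$. In particular, $p_n$ is $U$-simple.

\emph{Step 3: the unfoldings.} Put $h=h_*h_n$. Let $\zeta$ be a smooth function with compact support in $V$ that equals $1$ on $U$. For small $s$ define, in the two groups respectively,
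\[
\Psi_k(x,s)=kh\bigl(x+s\zeta(x)w_n\bigr),\qquad\Psi_k(x,s)=k(x)+fh(x)-f(x)+s\,D(fh)(p_n)w_n.
\]
If $\varphi$ vanishes outside $U$, then $\Psi_k^\varphi$ equals $kg$ (respectively, $k+g$), where
\[
g=h\circ(\id+\varphi w_n),\qquad\text{respectively}\qquad g=fh-f+\varphi\,D(fh)(p_n)w_n,
\]
and $g$ does not depend on $k$. Since $h_n\to\id$ and $w_n\to0$, we can fix $n$ so large that $g\in\cW$ whenever $\|\varphi\|\le1$ and $\|D\varphi\|\le c_0$.

In both cases $\Psi_f^0=f_*h_n$, and the data of $p_n$ are $(L_n,L_nw_n)$. Hence $f$ has a neighbourhood $\cV$ such that $\Psi_k^0$ has a $U$-simple point with good data for every $k\in\cV$. For a compact set $\cK\subset\cV$, Proposition \ref{p:sinks} now provides the required $g$.
\end{proof}

\section{Non-Haar null sets of universal diffeomorphisms}\label{s:univ}

In this section $d\ge2$, and we prove Theorem \ref{t:univ}. The recursion is similar to the previous one, but now the return derivative is kept close to the identity, and its distance from the identity decreases at each step. We need three lemmas. The first is known (see \cite{BD02,Tu,BGH}); we include a proof of the version that we use.

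\begin{lemma}\label{l:realise}
Let $\cO\subset\cE$ be non-empty and open, and let $\eta>0$. There is a smooth diffeomorphism $h$ of $\R^d$, supported in $\inte\D$, with $\|Dh-I\|<\eta$, which has a periodic disc with orbit in $\inte\D$ and renormalisation in $\cO$.
\end{lemma}

\begin{proof}
Take a smooth $\Phi\in\cO$. It is isotopic to the inclusion, so by the isotopy extension theorem \cite[Chapter 8]{Hi} it extends to the end point of a compactly supported smooth isotopy of $\R^d$ starting at the identity. Cutting the isotopy into $N$ pieces, we write $\Phi=\Phi_N\cdots\Phi_1$. Here the $\Phi_j$ are supported in the interior of a fixed ball $B'\supset\D$, and $\|D\Phi_j-I\|=O(1/N)$.

Let $R$ be a diffeomorphism supported in $\inte\D$, with $\|DR-I\|=O(1/N)$, that acts on $\frac12\D$ as the rotation by $2\pi/N$ in the first two coordinates. Let $\iota$ be a homothety that maps $B'$ onto a ball around $e_1/4$, so small that the balls $R^j\iota(B')$, $0\le j<N$, are pairwise disjoint and contained in $\frac12\D$. Let $H$ equal $(R^j\iota)\Phi_{j+1}(R^j\iota)^{-1}$ on the $j$th ball, and the identity elsewhere. Then $h=RH$ satisfies $\|Dh-I\|=O(1/N)$ and $h^N\iota=\iota\Phi$ on $B'$. So $\iota|_\D$ is the required disc when $N$ is large.
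\end{proof}

The second lemma provides a periodic motion along which a constant error averages out.

\begin{lemma}\label{l:flow}
There are a smooth flow $(R_t)$ on $\R^d$ supported in $\inte\D$, an invariant open set $T\subset\inte\D$ on which $R_1=\id$, and a point $x_0\in T$ that moves uniformly along a round circle with period $1$, such that
\begin{equation}\label{e:average}
\sum_{j=1}^NDR_{j/N}(x)^{-1}=0\qquad\text{whenever $x\in T$ and $4\mid N$.}
\end{equation}
\end{lemma}

\begin{proof}
By the chain rule, $DR_{t+i/4}(x)^{-1}=DR_t(x)^{-1}DR_{i/4}(R_tx)^{-1}$, so it is enough to prove \eqref{e:average} for $N=4$. It is also enough to define the flow near the closure of a bounded invariant open set $T$, since we can then cut off the vector field and conjugate by a homothety.

If $d$ is even, take $R_tx=e^{2\pi it}x$ on a ball in $\C^{d/2}$. If $d$ is odd, write the points of $\R^d=\C\times\R\times\C^{(d-3)/2}$ as $((1+a)e^{i\alpha},y,z)$. Let $T$ be given by $|a+iy|<\frac12$ and $|z|<\frac12$, and let $R_t$ act by
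\[
\alpha\mapsto\alpha+2\pi t,\qquad a+iy\mapsto e^{4\pi it}(a+iy),\qquad z\mapsto e^{2\pi it}z.
\]
Take $x_0=(1,0,0)$. The map $R_{1/2}$ is linear: it fixes the $y$-axis and equals $-I$ on the orthogonal complement. The derivative $DR_{1/4}(x)$ acts as $-1$ on the $y$-axis. Hence the sum in \eqref{e:average}, which equals $(I+DR_{1/4}(x)^{-1})(I+R_{1/2}^{-1})$, is zero.
\end{proof}

Put $\eps(N)=N^{-8d-5}$. In what follows, the constants in $O(\cdot)$ depend only on $d$.

\begin{lemma}\label{l:neutral}
Let $N$ be a sufficiently large multiple of $4$. There are a smooth periodic map $\psi:\R^d\to\R^d$ with $\|D\psi\|=O(1/N)$ and a periodic open set $W$ with the following properties. The support of $\psi$ and the set $\overline W$ are contained in $(0,3)^d+7\Z^d$. Whenever $\theta\in[0,7]^d$ and $\|L-I\|<\eps(N)$, the map
\[
\Gamma(z)=\theta+L\bigl(z+\psi(z)-\theta\bigr)
\]
has a non-degenerate point $z\in W$ of period $N$ such that $\|D\Gamma^N(z)-I\|<\eps(2N)$, the orbit of $z$ lies in $(0,3)^d$, and this orbit meets $\overline W$ only in $z$.
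\end{lemma}

\begin{proof}
Write $\eps=\eps(N)$ and $R=R_{1/N}$. Choose $O(N^{4d^2})$ matrices $E_\nu$ of norm at most $\eps$ such that every matrix of norm less than $\eps$ is within $\eps N^{-4}$ of one of them. Let $\rho$ be a sufficiently small constant multiple of $N^{-4d}$. Then $(0,3)^d$ contains pairwise disjoint closed balls $z_\nu+3\rho\D$, one for each $\nu$, which we call cells. In the $\nu$th cell we use the coordinate $x\in3\D$ given by $z=z_\nu+\rho x$.

The points $R^j(x_0)$, $0<j<N$, are at distance at least a constant multiple of $1/N$ from $x_0$, and the maps $R_t$, $0\le t\le1$, are uniformly Lipschitz. Let $r$ be a sufficiently small constant multiple of $1/N$, and let $B_r$ be the closed ball of radius $r$ around $x_0$. Then
\begin{equation}\label{e:far}
\dist\bigl(x_0,R^j(B_r)\bigr)\ge4r\qquad(0<j<N).
\end{equation}
Put $\gamma=\eps/N$. Choose smooth diffeomorphisms $H$ and $H_\nu$ as follows.
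\begin{itemize}
\item $H$ is supported in $B_{2r}$, equals $x\mapsto x_0+(1-\gamma)(x-x_0)$ on $B_r$, and satisfies $\|DH-I\|=O(\gamma)$.
\item $H_\nu$ is supported in the interior of $3\D$, equals $(I+E_\nu)^{-1}$ on $2\D$, and satisfies $\|DH_\nu-I\|=O(\eps)$.
\end{itemize}
Define $\id+\psi$ to be $H_\nu RH$ in the coordinate of the $\nu$th cell. Let $\psi=0$ on the rest of $[0,7]^d$, and extend it periodically. Let $W$ be the union of the copies of $\inte B_r$ in all the cells and their translates by $7\Z^d$. Clearly $\|D\psi\|=O(1/N)$.

Given $L=I+E$ and $\theta$, choose $\nu$ with $\|E-E_\nu\|\le\eps N^{-4}$. In the coordinate of the $\nu$th cell we have $\Gamma=PH$ on $2\D$, where
\[
P=(\id+X)R,\qquad X(x)=b+E'x,
\]
with $b=E(z_\nu-\theta)/\rho$ and $E'=(E-E_\nu)(I+E_\nu)^{-1}$. Put $\omega=\eps N^{4d}$. Then $|b|=O(\omega)$ and $\|E'\|=O(\eps N^{-4})$. Also $N\omega=N^{-4d-4}$ and $N^2\omega^2=\eps N^{-3}$.

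Define $X_j$ by $\id+X_j=R^{-j}(\id+X)R^j$, so that
\[
P^j=R^j(\id+X_j)\cdots(\id+X_1).
\]
The maps $R_t$, $|t|\le1$, have uniformly bounded derivatives of each order. By Taylor's formula, for $1\le j\le N$ the $C^2$ norm of $X_j$ on $2\D$ is $O(\omega)$, and
\[
X_j(x)=DR^j(x)^{-1}X(R^jx)+O(\omega^2)\quad\text{in }C^1(2\D).
\]
By induction on $j$, the map $Y_j=(\id+X_j)\cdots(\id+X_1)-\id$ has norm $O(j\omega)$ in $C^1(\D)$. Hence $Y_j-Y_{j-1}=X_j\circ(\id+Y_{j-1})=X_j+O(N\omega^2)$ in $C^1(\D)$. It follows that
\begin{equation}\label{e:shadow}
P^j=R^j+O(N\omega)\quad\text{on }\D\qquad(1\le j\le N),
\end{equation}
and that, in $C^1(\D)$,
\[
Y_N(x)=\sum_{j=1}^NDR^j(x)^{-1}b+\sum_{j=1}^NDR^j(x)^{-1}E'R^j(x)+O(N^2\omega^2).
\]
On $T$ the first sum vanishes identically by \eqref{e:average}. The second sum is $O(\eps N^{-3})$ in $C^1$. For large $N$ the set $(\id+Y_N)(B_r)$ lies in $T$, where $R^N=\id$. Therefore
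\begin{equation}\label{e:return}
P^N=\id+O(\eps N^{-3})\quad\text{in }C^1(B_r).
\end{equation}

Let $x\in B_r$, so that $H(x)\in B_r$. By \eqref{e:far} and \eqref{e:shadow}, the points $P^j(H(x))$, $0<j<N$, lie in $2\D\setminus B_{3r}$, where $H$ is the identity. Thus they equal $\Gamma^j(x)$, and $\Gamma^N=P^NH$ on $B_r$. Now $\gamma r$ is a constant multiple of $\eps N^{-2}$. So by \eqref{e:return}, for large $N$ the map $\Gamma^N$ sends $B_r$ into its interior, with derivative $(1-\gamma)I+O(\gamma N^{-2})$. It is therefore a contraction, and it has a non-degenerate fixed point in $\inte B_r$. At this point $\|D\Gamma^N-I\|<2\eps/N$, which is less than $\eps(2N)=2^{-8d-5}\eps$ for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:univ}]
Let $p$ be the given periodic point. In a chart $V$, take an open ball $U_0$ around $p$ whose closure lies in $V$ and contains no other point of the orbit of $p$. Let $N_0$ be a large multiple of $4$, to be fixed below. Put $N_j=2^jN_0$ and $\eps_j=\eps(N_j)$.

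Choose a diffeomorphism $g_0$ supported in $U_0$ with $g_0(p)=p$, $Dg_0(p)=(1-\eps_0/2)I$ and $\|Dg_0-I\|=O(\eps_0)$. Then $f$ has a neighbourhood $\cV$ such that, for every $k\in\cV$, the map $kg_0$ has a $U_0$-simple point whose return derivative is within $\eps_0$ of $I$. Let $\cK\subset\cV$ be compact.

We first decide at which steps the periodic discs will be created. Let $\cO_1,\cO_2,\dots$ be a base of $\cE$ consisting of non-empty sets. Let $B_*$ be the open unit ball centred at $(5,\dots,5)$. By Lemma \ref{l:realise} there is a diffeomorphism $h_l$ supported in $B_*$, with $\|Dh_l-I\|<2^{-l}/N_0$, that has a periodic disc with orbit in $B_*$ and renormalisation in $\cO_l$. The existence of such a disc is a $C^1$ open condition. So we can choose $j_1<j_2<\cdots$ such that the map
\[
z\mapsto\theta+L(h_l(z)-\theta)
\]
still has such a disc whenever $\theta\in[0,7]^d$ and $\|L-I\|<\eps_{j_l}$.

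Let $\psi_j$ and $W_j$ be given by Lemma \ref{l:neutral} for $N=N_j$. If $j=j_l$, we add to $\psi_j$ the periodic extension of $h_l-\id$. This changes $\psi_j$ only on $B_*+7\Z^d$, so the conclusion of Lemma \ref{l:neutral} about the periodic point remains true. Note that $B_*\cap\overline{W_j}=\emptyset$ and $\sum_j\|D\psi_j\|=O(1/N_0)$.

We construct open sets $U_j$ and diffeomorphisms $g_{j+1}=g_j\circ(\id+\varphi_j)$ such that, for all $j\ge0$ and $k\in\cK$:
\begin{enumerate}[label=(\Roman*)]
\item\label{u:1} $U_{j+1}\subset U_j$, and $\varphi_j$ has compact support in $U_j$;
\item\label{u:2} $\|D\varphi_j\|\le\|D\psi_j\|+2^{-j}/N_0$ and $\|Dg_j\circ(\id+\varphi_j)-Dg_j\|\le2^{-j}$;
\item\label{u:3} $kg_j$ has a $U_j$-simple point whose return derivative is within $\eps_j$ of $I$;
\item\label{u:4} if $j=j_l$, then $kg_{j+1}$ has a periodic disc in $U_j$ whose renormalisation is in $\cO_l$ and whose orbit is disjoint from $\overline{U_{j+1}}$.
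\end{enumerate}

Given $g_j$ and $U_j$, let $\psi_j^{(i)}$ be the small copies of $\psi_j$ in $U_j$. We show that $\varphi_j=\psi_j^{(i)}$ and $U_{j+1}=U_j\cap\delta_iW_j$ work for all large $i$. Conditions \ref{u:1} and \ref{u:2} follow from \eqref{e:small} and the uniform continuity of $Dg_j$. For the other two, consider the unfoldings
\[
\Psi_k(x,s)=kg_j(x+\zeta(x)s),
\]
where $s\in\R^d$ is small and $\zeta$ is a cut-off function supported in $V$ that equals $1$ on $U_0$. The data of a $U_j$-simple point are of the form $(L,L)$.

Suppose that for infinitely many $i$ there is $k_i\in\cK$ for which either \ref{u:4} fails, or \ref{u:3} fails for $j+1$. We may assume that $k_i\to k$. Apply Lemma \ref{l:rescale} to the point given by \ref{u:3} for $k$, and let $n$ be its period. Then $F_i=k_ig_{j+1}$ and
\[
Z_i^{-1}F_i^nZ_i\to\Gamma,\qquad\Gamma(z)=\theta+L(z+\psi_j(z)-\theta),\qquad\|L-I\|<\eps_j.
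\]
The periodic point of Lemma \ref{l:neutral} persists for large $i$. By Lemma \ref{l:rescale}\ref{r:a} it gives a $U_{j+1}$-simple point of $F_i$, and its return derivative is within $\eps_{j+1}$ of $I$.

If $j=j_l$, then $\Gamma$ has a periodic disc $\iota$, of some period $n'$, with orbit in $B_*$ and renormalisation in $\cO_l$. For large $i$ the same is true of $Z_i^{-1}F_i^nZ_i$. By Lemma \ref{l:rescale}\ref{r:a}, the set $Z_i\iota(\D)\subset U_j$ is disjoint from its first $nn'-1$ images under $F_i$. As $F_i$ is injective, $Z_i\iota$ is a periodic disc of $F_i$ with period $nn'$ and renormalisation in $\cO_l$. Its orbit avoids $\overline{U_j}\cap\delta_i\overline{W_j}$, and hence $\overline{U_{j+1}}$. This contradicts the choice of $k_i$, and completes the construction.

By \ref{u:2} we have $\sum_j\|D\varphi_j\|=O(1/N_0)$, so the chain rule gives $\|Dg_j-I\|=O(1/N_0)$ uniformly in $j$. In particular, for large $N_0$,
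\[
\|Dg_{j+1}-Dg_j\|\le2^{-j}+2\|D\varphi_j\|.
\]
Thus $g_j$ converges in $C^1$ to a map $g$ that is the identity outside $U_0$ and satisfies $\|Dg-I\|=O(1/N_0)$. This bound does not depend on $\cK$. So $N_0$ can be fixed at the outset in such a way that $g$ is a diffeomorphism in $\cW$.

Finally, let $k\in\cK$. We have $g=g_{j+1}$ outside $\overline{U_{j+1}}$, so the discs in \ref{u:4} are periodic discs of $kg$, with the same renormalisations. The orbit of the disc created at step $j$ is forward invariant and avoids $U_{j+1}$, whereas every point in the orbit of a later disc eventually enters $U_{j+1}$. Hence these orbits are pairwise disjoint. Every $\cO_l$ contains one of the renormalisations, so $kg$ is universal.
\end{proof}

\end{document}
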